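\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\alg{\operatorname{alg}}
\def\trdeg{\operatorname{trdeg}}
\def\kloc{\operatorname{K-loc}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\res{\operatorname{Res}}
\def\rank{\operatorname{rank}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\cC{\mathcal C}
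\def\cF{\mathcal F}
\newcommand{\ind}{\mathrel{\downarrow}}

\begin{document}

\title[Hypersurfaces over arbitrary differential fields]{Differential-algebraic hypersurfaces over arbitrary differential fields, and effective heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The finiteness theorem of Freitag and Moosa on codimension one subvarieties of a partial differential-algebraic variety $X$ is freed of its hypothesis on the base field, and made uniform in that field. It is shown that there are a number $N$ and finitely many one-dimensional families of hypersurfaces on $X$ such that, over every differential field $L$, all but at most $N$ hypersurfaces either come from a first integral over $L$ or belong to one of these families. This determines exactly when the original conclusion holds. It is also shown that their bound on the height of the algebraic solutions to a first order differential equation can be computed from the equation.
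\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
By a theorem going back to Darboux and Jouanolou~\cite{jouanolou}, an algebraic vector field with infinitely many invariant hypersurfaces has a rational first integral. Hrushovski~\cite{hrushovski} carried this into differential-algebraic geometry, and Freitag and Moosa extended it to several derivations and nonconstant coefficients. To state their result, fix a saturated differentially closed field $(K,\Delta)$ of characteristic zero with $m$ commuting derivations and constant field $\cC$. A \emph{hypersurface over $L$} is an $L$-irreducible $\Delta$-subvariety of codimension one.

\begin{theorem}[{Freitag--Moosa~\cite[Theorem B]{fm}}]
\label{fm}
Let $L$ be finitely generated as a $\Delta$-field over a subfield of $\cC$, and let $X$ be an $L$-irreducible $\Delta$-variety. Then there is a dominant $\Delta$-rational map $f:X\to V(\cC)$ over $L$, with $V$ an algebraic variety over $L\cap\cC$, such that all but finitely many hypersurfaces of $X$ over $L$ are $L$-irreducible components of sets $f^{-1}(W(\cC))$, with $W\subseteq V$ a subvariety over $L\cap\cC$.
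\end{theorem}

\noindent
Bell, Moosa and Topaz~\cite{bmt} later unified the finite-dimensional autonomous case with Cantat's theorem in rational dynamics. Their main theorem concerns maps that are linear over the base field, so it does not address the hypothesis on $L$.

That hypothesis cannot simply be deleted, as is observed in~\cite{fm}. Consider the equation $\delta x=x^3-x^2$. Its distinct nonconstant solutions are algebraically independent over the constants~\cite{rosenlicht}, so it has no nontrivial first integral over any field. But each of its points is a hypersurface. Hence Theorem~\ref{fm} fails over a field containing infinitely many solutions, and even for finitely generated $L$ the number of exceptions is unbounded as $L$ varies. The same happens for any variety that maps onto this one.

Our main theorem says that this is the only way in which the conclusion can fail, provided that finite-valued maps are allowed. Call a hypersurface \emph{level over $L$} if some nonzero $\Delta$-constant of $L\langle X\rangle$ vanishes on it. Up to finitely many, these are the hypersurfaces described in Theorem~\ref{fm}. A \emph{pencil} on $X$ is a dominant finite-valued map from $X$ to a one-dimensional $\Delta$-variety, its \emph{base}; its \emph{members} are components of its fibres. It is \emph{essential} if the base is orthogonal to the constants. Precise definitions are given in \S\ref{section-moving}.

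\begin{customthm}{A}
Suppose $X$ is a $k$-irreducible $\Delta$-variety, where $k$ is a finitely generated $\Delta$-field. There exist $N\in\mathbb N$ and essential pencils on $X$ over $k^{\alg}$, with bases $C_1,\dots,C_r$, such that the following holds for \emph{every} $\Delta$-field $L\supseteq k$ over which $X$ is irreducible. All but at most $N$ hypersurfaces of $X$ over $L$ either
\begin{itemize}
\item[(i)] are level over $L$, or
\item[(ii)] have as a component a member of the $i$th pencil over a point of $C_i(L^{\alg})$, for some $i$.
\end{itemize}
\end{customthm}

\noindent
This is Theorem~\ref{main} below. Every $\Delta$-variety is defined over a finitely generated $\Delta$-field, so there is no restriction on $X$ or on $L$, and $X$ may be infinite-dimensional. Neither $N$ nor the pencils depend on $L$, which strengthens Theorem~\ref{fm} even for finitely generated fields. Since the hypersurfaces in (ii) really occur and are never level, we obtain the exact range of validity of that theorem (Corollaries~\ref{criterion} and~\ref{towers}):

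\begin{customthm}{B}
The conclusion of Theorem~\ref{fm} holds for $X$ over $L$ if and only if each $C_i(L^{\alg})$ is finite. It holds for all $X$ whenever $L$ is obtained from a finitely generated $\Delta$-field by a possibly transfinite tower of constant, algebraic, and strongly normal extensions.
\end{customthm}

\noindent
For example, it holds over the closure of $\CC(t)$ under solving linear differential equations.

Theorem~\ref{fm} is an input to our proof: it deals with the hypersurfaces defined over $k^{\alg}$. The others move in families, which we study in \S\ref{section-moving} using the canonical base property of Pillay and Ziegler~\cite{pz}. The closest earlier work on such families is that of Chatzidakis~\cite{chatzidakis}. We take from it the maximal almost internal quotient, and the independence argument in Proposition~\ref{dichotomy} is a simple case of her strengthening of the canonical base property. The finiteness of the set of pencils and the bound $N$ are established in \S\ref{section-finiteness}.

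Freitag and Moosa deduced from Theorem~\ref{fm} that the algebraic solutions to a first order equation have bounded height \cite[Theorem C]{fm}, and left effective bounds aside. Their height bound depends on the map $f$ and on the exceptional solutions. Finding these is a form of the Poincar\'e problem, for which no algorithm is known. In \S\ref{section-heights} we give a different proof that does not need to find them (Theorem~\ref{heights}):

\begin{customthm}{C}
There is an algorithm which, given a nonzero polynomial $P(t,x,y)$ over a finitely generated field of characteristic zero, computes a bound on the heights of all algebraic functions $g(t)$ satisfying $P(t,g,g')=0$.
\end{customthm}

\noindent
For \emph{rational} solutions an effective bound is due to Eremenko~\cite{eremenko}, and Feng and Feng~\cite{feng} made it explicit for a large class of equations. Our proof localises intersection numbers at the singularities of a foliation, as in the Camacho--Sad formula~\cite{cs}, and then applies the Hodge index theorem. Local data have also been used to constrain invariant curves of plane foliations in~\cite{gm} and~\cite{duarte}.

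Two natural questions remain open. We do not know whether $N$ in Theorem~A can be bounded in terms of only the orders and degrees of the equations defining $X$. And Theorem~C does not bound the degree of a solution over $\CC(t)$, so it does not solve the Poincar\'e problem.

\bigskip
\section{Moving hypersurfaces}
\label{section-moving}

\subsection{Conventions}
We use differential algebra as in~\cite{kolchin} and the calculus of forking as in~\cite{gst}. Fields of definition are small $\Delta$-subfields of $K$, and $L_0:=L\cap\cC$. For a finite tuple $a$, we write $\kloc(a/L)$ for its Kolchin locus, $\nabla_sa$ for its derivatives of order at most $s$, and $\dim(a/L):=\trdeg_LL\langle a\rangle$. Independence is denoted by $a\ind_Lb$, and equality of types by $a\equiv_Lb$. Canonical bases are taken to be finite tuples. Recall that the canonical base of a stationary type is definable from a finite Morley sequence in that type.

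A tuple $e$ is \emph{almost internal over $L$} if $e\in\acl(Lt\cC)$ for some tuple $t\ind_Le$. This implies $\dim(e/L)<\infty$. The property is preserved by enlarging $L$, by concatenating tuples, and by passing to tuples algebraic over $L\langle e\rangle$. It descends from $L'$ to $L\subseteq L'$ when $e\ind_LL'$. A stationary type of dimension one is orthogonal to $\cC$ exactly when its realisations are not almost internal.

Every $\Delta$-field $M$ is linearly disjoint from $\cC$ over $M_0$. So if $M\supseteq L$ has finite transcendence degree, then
\begin{equation}
\label{constants}
\trdeg(M\cC/L\cC)=\trdeg(M/L)-\trdeg(M_0/L_0).
\end{equation}

We will use the following theorem of Pillay and Ziegler. Since~\cite{pz} is written for one derivation, we recall their argument in the appendix.

\begin{fact}
\label{cbp}
Let $F\subseteq F'$ be algebraically closed $\Delta$-fields, let $\dim(e/F)<\infty$, and let $b$ be the canonical base of $\tp(e/F')$. Then $b$ is almost internal over $F\langle e\rangle$.
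\end{fact}

Let $X$ be $L$-irreducible with generic point $x$. Following~\cite{fm}, an $L$-irreducible $Y\subseteq X$ with generic point $y$ is a \emph{hypersurface} if
$$\trdeg_LL(\nabla_sy)=\trdeg_LL(\nabla_sx)-1\qquad\text{for all large }s.$$
Comparing transcendence degrees shows that a hypersurface is maximal among the proper irreducible $\Delta$-subvarieties.

\begin{definition}
A \emph{first integral over $L$} is a $\Delta$-constant of $L\langle X\rangle$. A hypersurface $Y$ over $L$ is \emph{level over $L$} if some nonzero first integral over $L$ is defined and vanishes at the generic point of $Y$.
\end{definition}

The conclusion of Theorem~\ref{fm} is equivalent to the statement that all but finitely many hypersurfaces over $L$ are level. Indeed, by maximality only finitely many hypersurfaces lie in the indeterminacy locus of a given $f$. Any other hypersurface that is a component of some $f^{-1}(W(\cC))$ is level, as one sees by composing $f$ with a nonzero function vanishing on $W$. Conversely, take $V$ to be a model over $L_0$ of the field of first integrals. A level hypersurface then does not dominate $V(\cC)$, so by maximality it is a component of some $f^{-1}(W(\cC))$.

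\medskip
{\em Until the end of \S\ref{section-finiteness} we fix a finitely generated $\Delta$-field $k$, a $k$-irreducible $\Delta$-variety $X$, and a generic point $a$ of $X$ over $k$. We put $F:=k^{\alg}$ and $X^\circ:=\kloc(a/F)$.}
\medskip

Call $L\supseteq k$ \emph{admissible} if $X$ is $L$-irreducible. The absolutely irreducible components of $X$ are then conjugate over $L$. So every hypersurface of $X$ over $L$ has a component that is a hypersurface of $X^\circ$ over $L^{\alg}$. Conversely, every hypersurface of $X^\circ$ over $L^{\alg}$ is a component of a unique hypersurface of $X$ over $L$.

\subsection{The almost internal quotient}
In finite dimension, the following construction is in \cite[\S4.3]{chatzidakis}.

\begin{lemma}
\label{quotient}
There is a finite tuple $u$ from $k\langle a\rangle$ such that:
\begin{itemize}
\item[(a)] $k(u)$ is a $\Delta$-field, and $\tp(a/F(u))$ is stationary;
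\item[(b)] a tuple from $F\langle a\rangle^{\alg}$ is almost internal over $F$ if and only if it is algebraic over $k(u)$;
\item[(c)] if $L\supseteq k$ and $a\ind_kL$, then every constant in $L\langle a\rangle$ is algebraic over $L(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
The elements of $k\langle a\rangle^{\alg}$ that are almost internal over $F$ form an algebraically closed $\Delta$-field $I$. It is stable under the absolute Galois group of $k\langle a\rangle$, so it is algebraic over $I\cap k\langle a\rangle$. The latter is finitely generated over $k$ as a $\Delta$-field, by \cite[\S II.11, Proposition 14]{kolchin}. Its generators are finite-dimensional, so it has the form $k(u)$. As $k(u)$ is algebraically closed in $k\langle a\rangle$, we get (a) and (b).

For (c), let $\phi\in k\langle l,a\rangle$ be a constant, with $l$ a tuple from $L$. Let $e$ be the canonical base of $\stp(l,\phi/Fa)$. It is definable from a Morley sequence $(l_j,\phi_j)_{j\le q}$ in this type. Here $(l_1,\dots,l_q)\ind_Fa$ and each $\phi_j$ is a constant. So $e$ is almost internal over $F$, and hence algebraic over $k(u)$. Finally, $(l,\phi)\ind_{Fe}a$ and $\phi\in\dcl(Fla)$ together give $\phi\in\acl(Fle)$.
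\end{proof}

We view $u$ as a $\Delta$-rational map over $k$, and write $u(y)$ for its value at any $y\equiv_ka$.

\subsection{Pencils}
\begin{definition}
A \emph{pencil} on $X$ is a finite tuple $c$ from $F\langle a\rangle^{\alg}$ with $\dim(c/F)=1$. Its \emph{base} is $C:=\kloc(c/F)$. It is \emph{essential} if $c$ is not almost internal over $F$. For $\gamma\in C\setminus C(F)$, its \emph{members over $\gamma$} are the $\Delta$-varieties
$$\kloc\big(y/F\langle\gamma\rangle^{\alg}\big),\qquad\text{where }(y,\gamma)\equiv_F(a,c).$$
Two pencils are \emph{equivalent} if they are interalgebraic over $F$.
\end{definition}

Every $\gamma\in C\setminus C(F)$ is generic in $C$ over $F$. So there is at least one member over $\gamma$, and the number of them is the multiplicity of $\tp(a/F\langle c\rangle)$, which is finite. Each member is a hypersurface of $X^\circ$, because $F\langle\gamma\rangle$ is algebraic over $F(\nabla_sy)$ for large $s$. Its canonical base lies in $\acl(F\gamma)$ but not in $F$, so it is interalgebraic with $\gamma$ over $F$. A given hypersurface is a member over only finitely many $\gamma$: fixing a sufficiently generic point $y$ of it, the condition $(y,\gamma)\equiv_F(a,c)$ leaves finitely many choices. Equivalent pencils have the same members.

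\subsection{A dichotomy}
An absolutely irreducible hypersurface $Y$ of $X^\circ$ is \emph{moving} if it is not defined over $F$. For such a $Y$, let $b$ be the canonical base of its generic type, and let $y$ be generic in $Y$ over $F\langle b\rangle$.

\begin{lemma}
\label{parameter}
We have $y\equiv_Fa$. Moreover $\dim(b/F)$ is finite, and
$$\dim(b/Fy)=\dim(b/F)-1.$$
\end{lemma}

\begin{proof}
The locus of $y$ over $F$ properly contains $Y$, so by maximality it is $X^\circ$.

Take independent generic points $\bar y=(y_1,\dots,y_q)$ of $Y$ over $F\langle b\rangle$ with $b\in F\langle\bar y\rangle$. Since $Y$ has codimension one,
$$\trdeg(\nabla_s\bar y/F)-\trdeg(\nabla_s\bar y/F\langle b\rangle)\le q$$
for large $s$. Any finite tuple from $F\langle b\rangle$ lies in $F(\nabla_s\bar y)$ for large $s$, and so has transcendence degree at most $q$ over $F$. Thus $\dim(b/F)\le q$. By symmetry, for large $s$,
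$$\dim(b/F)-\dim(b/Fy)=\trdeg(\nabla_sy/F)-\trdeg(\nabla_sy/F\langle b\rangle)=1.\qedhere$$
\end{proof}

Say that $Y$ is \emph{of internal kind} if $\dim(b/Fu(y))=\dim(b/F)-1$.

\begin{proposition}
\label{dichotomy}
Every moving hypersurface is either of internal kind or a member of an essential pencil.
\end{proposition}

\begin{proof}
Suppose $\dim(b/F)=1$, so that $b\in\acl(Fy)$. If $b$ is almost internal over $F$, then $b\in\acl(Fu(y))$ by Lemma~\ref{quotient}(b), and $Y$ is of internal kind. If not, choose $c$ with $(a,c)\equiv_F(y,b)$. Then $c$ is an essential pencil, and $Y$ is a member over $b$.

Now suppose $\dim(b/F)\ge2$, and let $e\in\acl(Fy)$ be the canonical base of $\stp(b/Fy)$. Since $b\ind_{Fe}y$, it is enough by Lemma~\ref{quotient}(b) to show that $e$ is almost internal over $F$.

As $e$ is definable from finitely many $F$-conjugates of $b$, it is finite-dimensional over $F$. By Lemma~\ref{parameter} and symmetry,
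\begin{equation}
\label{drop}
\dim(b/Fe)=\dim(b/F)-1,\qquad\dim(e/Fb)=\dim(e/F)-1.
\end{equation}
Let $b'$ be the canonical base of $\stp(e/Fb)$. From $y\ind_{Fe}b$ and $e\ind_{Fb'}b$ we get $y\ind_{Fb'}b$. So $b$ and $b'$ are interalgebraic over $F$. By Fact~\ref{cbp}, $b$ is almost internal over $F\langle e\rangle$.

Let $e'$ realise $\stp(e/Fb)$, with $e'\ind_{Fb}e$. We claim that $e'\ind_Fe$. Otherwise
$$\dim(e'/Fe)\le\dim(e/F)-1=\dim(e'/Feb),$$
so that $e'\ind_{Fe}b$. The canonical base of $\stp(e'/Feb)$ is $b'$, so $b'\in\acl(Fe)$. By \eqref{drop} this gives $\dim(b/F)=1$, a contradiction.

Take a Morley sequence $(b_j,e_j)_{j\le q}$ in $\stp(b,e'/Fe)$, long enough that $e\in\dcl(F,b_1,\dots,b_q)$. By the claim, $\bar e:=(e_1,\dots,e_q)$ is independent from $e$ over $F$. Since $(b_j,e_j)\equiv_F(b,e)$, each $b_j$ is almost internal over $F\langle e_j\rangle$, and hence over $F\langle\bar e\rangle$. Therefore $e$ is almost internal over $F\langle\bar e\rangle$, and so over $F$.
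\end{proof}

\bigskip
\section{The finiteness theorem}
\label{section-finiteness}

\noindent
We treat the two sides of the dichotomy in turn.

\subsection{Finiteness of the essential pencils}

\begin{lemma}
\label{notlevel}
Let $L$ be admissible. If a hypersurface over $L$ has a component that is a member of an essential pencil, then it is not level over $L$.
\end{lemma}

\begin{proof}
Let $y$ be generic over $L^{\alg}$ in that component, and say it is a member over $\gamma$. Then $\gamma\in L^{\alg}$ and $y\ind_{F\gamma}L$. Since $\gamma$ is not almost internal over $F$, it is not algebraic over $F(u(y))$. As it has dimension one, $u(y)\ind_F\gamma$. Hence $u(y)\ind_FL$.

It follows that evaluation at $y$ is injective on the subring $L[u]$ of $L\langle X\rangle$. So the local ring of $\Delta$-rational functions over $L$ that are defined at $y$ contains the field $L(u)$. By Lemma~\ref{quotient}(c), a nonzero first integral in this local ring is algebraic over that subfield. It is therefore a unit, and does not vanish at $y$.
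\end{proof}

\begin{proposition}
\label{pencils}
Up to equivalence, $X$ has only finitely many essential pencils.
\end{proposition}

\begin{proof}
Replacing $k$ by a finite extension and $X$ by $X^\circ$ does not change the pencils. So we may assume that $X$ is absolutely irreducible. Put $L:=k\langle a\rangle$, a finitely generated $\Delta$-field.

For each essential pencil $c$, the member $Y_c:=\kloc(a/F\langle c\rangle^{\alg})$ is defined over $L^{\alg}$. Its canonical base is interalgebraic with $c$ over $F$, so inequivalent pencils give distinct $Y_c$. By Lemma~\ref{notlevel}, each $Y_c$ is a component of a hypersurface over $L$ that is not level. By Theorem~\ref{fm} there are only finitely many such hypersurfaces, and each has finitely many components.
\end{proof}

\subsection{Counting hypersurfaces of internal kind}
The idea is that a nonlevel hypersurface of internal kind lies in the locus where a certain matrix drops rank. The matrix depends on $L$ only through right multiplication by a matrix of scalars.

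\begin{proposition}
\label{count}
There is $N_1\in\mathbb N$ such that, for every admissible $L$, at most $N_1$ hypersurfaces over $L$ are not level over $L$ and have a component of internal kind.
\end{proposition}

\begin{proof}
Let $U$ and $U^\circ$ be the Zariski loci of $u$ over $k$ and over $F$, and let $n:=\dim U$.

\smallskip
\noindent\emph{Step 1: a matrix that does not depend on $L$.}
Choose $t\ind_Fu$ with $u\in\acl(Ft\cC)$. By \eqref{constants}, there is a tuple $\psi$ of constants in $F\langle t\rangle(u)$ such that $u$ is algebraic over $F\langle t\rangle(\psi)$. After adjoining finitely many derivatives to $t$, we may assume that $\psi\in F(t,u)$ and $u\in F(t,\psi)^{\alg}$. Then the differentials of the coordinates of $t$ and $\psi$ span $\Omega_{F(t,u)/F}$.

Hence there is a matrix $B$ of rational functions over $F$, defined at $(t,u)$, with the following property. For every $(t',u')\equiv_F(t,u)$, and every derivation $\partial$ of the field $K$ that vanishes on $F\cC$,
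\begin{equation}
\label{matrix}
\partial u'=B(t',u')\,\partial t'.
\end{equation}
Here $\partial$ is not required to commute with $\Delta$. Write $B=B^*/q$, where the polynomial $q$ does not vanish at $(t,u)$ and the entries of $B^*$ are polynomials of degree at most $D$. We show that $N_1:=nD\deg U^\circ$ works.

\smallskip
\noindent\emph{Step 2: passing to $U$.}
Fix an admissible $L$, and a hypersurface over $L$ with a component $Y\subseteq X^\circ$ of internal kind. Let $b$ be as in \S\ref{section-moving}, and let $y$ be generic in $Y$ over $L^{\alg}$. Since $y\ind_{Fb}L$, symmetry gives
$$\dim(u(y)/L)=\dim(u(y)/Fb)=n-1.$$
So the Zariski locus $\overline Y$ of $u(y)$ over $L^{\alg}$ is a prime divisor on $U^\circ$.

We claim that $\overline Y$ determines $Y$. It determines $\tp(u(y)/L^{\alg})$, because the derivatives of $u$ are rational functions of $u$ over $k$. Also $\dim(b/Fu(y))=\dim(b/Fy)$, so $y\ind_{Fu(y)}b$, and hence $y\ind_{Fu(y)}L$. As $\tp(y/F(u(y)))$ is stationary, $\tp(y/L^{\alg})$ is determined.

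\smallskip
\noindent\emph{Step 3: a drop in transcendence degree.}
Let $E$ be the constant field of $L(U)\subseteq L\langle X\rangle$, and put $\rho:=n-\trdeg(E/L_0)$. If $u'\equiv_Fu$ and $u'\ind_FL$, then \eqref{constants} gives
\begin{equation}
\label{generic}
\trdeg(u'/L\cC)=\rho.
\end{equation}
The point $u(y)$ is generic in $U$ over $k$, and so it is a smooth point. The local ring of $U$ over $L$ at $u(y)$ is therefore a discrete valuation ring.

Suppose our hypersurface is not level. Then no nonzero element of $E$ lies in the maximal ideal of this ring. So $E$ is contained in the ring, and embeds over $L_0$ into the constants of the residue field $L(u(y))$. By \eqref{constants},
\begin{equation}
\label{special}
\trdeg(u(y)/L\cC)\le\rho-1.
\end{equation}
In particular we may assume $\rho\geq1$.

\smallskip
\noindent\emph{Step 4: the count.}
Choose $t'\equiv_Ft$ with $t'\ind_FL$. Let $\theta$ be a matrix over $K$ whose columns span the $K$-vector space $\{\partial t':\partial\in\operatorname{Der}(K/L\cC)\}$. For any finite tuple $z$, the space $\{\partial z:\partial\in\operatorname{Der}(K/L\cC)\}$ has dimension $\trdeg(z/L\cC)$. So by \eqref{matrix}, whenever $u'\equiv_Fu$ and $u'\ind_Ft'$,
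\begin{equation}
\label{rank}
\trdeg(u'/L\cC)=\rank\big(B^*(t',u')\,\theta\big).
\end{equation}
Put $L':=L^{\alg}\langle t',\theta\rangle$, and apply \eqref{rank} with $u'\ind_FL'$. By \eqref{generic}, some $\rho\times\rho$ minor $Q(z)$ of $B^*(t',z)\theta$ does not vanish identically on $U^\circ$. It is a polynomial over $L'$ of degree at most $nD$.

Given $Y$ as in Step 3, we may choose $y$ generic in $Y$ over $L'$. Then $y\ind_Lt'$ and $L\ind_Ft'$, so $u(y)\ind_Ft'$. By \eqref{special} and \eqref{rank}, $Q(u(y))=0$. Thus $\overline Y$ is a component of $U^\circ\cap\{Q=0\}$. By B\'ezout's inequality there are at most $nD\deg U^\circ$ such components, and Step 2 completes the proof.
\end{proof}

\subsection{The main theorem}

\begin{theorem}
\label{main}
There exist $N\in\mathbb N$ and essential pencils $c_1,\dots,c_r$ on $X$, with bases $C_1,\dots,C_r$, such that for every admissible $L$ all but at most $N$ hypersurfaces of $X$ over $L$ satisfy one of the following:
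\begin{itemize}
\item[(i)] the hypersurface is level over $L$;
\item[(ii)] for some $i$, it has a component that is a member of $c_i$ over a point of $C_i(L^{\alg})\setminus C_i(F)$.
\end{itemize}
No hypersurface satisfies both. Every point of $C_i(L^{\alg})\setminus C_i(F)$ gives rise to a hypersurface as in \textup{(ii)}, and this correspondence is finite-to-finite.
\end{theorem}

\begin{proof}
Let $c_1,\dots,c_r$ represent the equivalence classes of essential pencils, as given by Proposition~\ref{pencils}. By Theorem~\ref{fm}, only finitely many hypersurfaces over $k$ are not level over $k$. Let $N_0$ be the total number of their absolutely irreducible components, and put $N:=N_0+N_1$.

Take a hypersurface over $L$ that is not level, and a component $Y\subseteq X^\circ$ of it. If $Y$ is defined over $F$, then it is a component of a hypersurface over $k$. That hypersurface is not level over $k$, since the same first integral would serve over $L$. This accounts for at most $N_0$ hypersurfaces. Those for which $Y$ is moving and of internal kind account for at most $N_1$, by Proposition~\ref{count}.

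In the remaining case, Proposition~\ref{dichotomy} shows that $Y$ is a member of some $c_i$, over a point $\gamma$. This point is interalgebraic over $F$ with the canonical base of $Y$, so $\gamma\in L^{\alg}$.

That (i) and (ii) are exclusive is Lemma~\ref{notlevel}. The last assertion follows from the remarks after the definition of a pencil.
\end{proof}

The pencils cannot in general be taken to be single-valued.

\begin{example}
Let $m=1$ and $k=\mathbb Q$. Let $x_1,x_2$ be distinct nonconstant solutions of $\delta x=x^3-x^2$, and put $a:=(x_1+x_2,x_1x_2)$. Then $x_1$ is an essential pencil. Suppose some pencil $c$ were contained in $F\langle a\rangle$. Being symmetric in $x_1$ and $x_2$, it is algebraic over neither $F(x_1)$ nor $F(x_2)$. Take an independent copy of $(x_1,x_2)$ over $F\langle c\rangle^{\alg}$. We obtain four distinct nonconstant solutions of total transcendence degree three, contradicting~\cite{rosenlicht}.
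\end{example}

\subsection{When first integrals suffice}
Let $C$ be a one-dimensional irreducible $\Delta$-variety orthogonal to $\cC$, defined over $M$. Its first integrals over $M$ are algebraic over $M$, so it has no level hypersurfaces. Its hypersurfaces over $M$ are the Galois orbits in $C(M^{\alg})$. By Theorem~\ref{fm}, therefore,
\begin{equation}
\label{curve}
C(M^{\alg})\text{ is finite if $M$ is finitely generated over its constants.}
\end{equation}
In particular each $C_i(F)$ is finite, and Theorem~\ref{main} gives:

\begin{corollary}
\label{criterion}
Let $L$ be admissible. The conclusion of Theorem~\ref{fm} holds for $X$ over $L$ if and only if $C_i(L^{\alg})$ is finite for $i=1,\dots,r$. \qed
\end{corollary}

\begin{corollary}
\label{towers}
Suppose $L$ is the union of a continuous well-ordered chain of $\Delta$-fields $M^{\alpha}$. Assume that the first is finitely generated over its constants, and that each $M^{\alpha+1}$ is generated over $M^\alpha$ by a tuple that is almost internal over $M^\alpha$. Then the conclusion of Theorem~\ref{fm} holds for every $L$-irreducible $\Delta$-variety.
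\end{corollary}

\begin{proof}
Given such a variety, choose a finitely generated field of definition $k\subseteq L$. Let $C$ be one of the resulting $C_i$, and let $k'\subseteq L^{\alg}$ be a finitely generated field of definition for $C$. Suppose a point of $C$ is algebraic over $k'M^{\alpha+1}$ but not over $k'M^\alpha$. Then it is generic in $C$ over $k'M^\alpha$, and almost internal over that field. This is impossible, as the pencil is essential. So every point of $C(L^{\alg})$ is algebraic over $k'M^0$. By \eqref{curve} there are finitely many of them, and Corollary~\ref{criterion} applies.
\end{proof}

Constant, algebraic and strongly normal extensions are all generated by almost internal tuples, so this proves Theorem~B.

\bigskip
\section{Effective heights for algebraic solutions}
\label{section-heights}

\noindent
Let $E$ be a field of characteristic zero, and equip $E(t)^{\alg}$ with $\frac{d}{dt}$. If $g\in E(t)^{\alg}$ is a root of the irreducible polynomial $G(t,x)\in E[t,x]$, its \emph{height} is
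$$h(g)=\frac{\deg_tG}{\deg_xG}.$$
This is the function field height used in~\cite{fm}, and it is unchanged by extending $E$.

\begin{theorem}
\label{heights}
There is an algorithm with the following behaviour. Its input is a field $k$, presented as a finite extension of $\mathbb Q(\tau_1,\dots,\tau_l)$, and a nonzero $P\in k[t,x,y]$. Its output is an integer $N$ such that, for every field $E\supseteq k$, every $g\in E(t)^{\alg}$ with $P(t,g,g')=0$ satisfies $h(g)\le N$.
\end{theorem}

\subsection{Passing to a foliation}
Send $\tau_j$ to $e^{\sqrt{p_j}}$, where $p_j$ is the $j$th prime. These numbers are algebraically independent by the Lindemann--Weierstrass theorem. Extending this map, we regard $F:=k^{\alg}$ as a computable subfield of $\CC$ whose elements can be approximated to any precision. One can decide whether an element of $F$ is a positive rational. Any solution is defined over a finitely generated extension of $F$, which embeds in $\CC$ over $F$. So we may assume $E=\CC$.

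We may treat the irreducible factors of $P$ over $F$ separately. Note that if $Q(t,g)=0$ for a nonzero $Q(t,x)$, then $h(g)\le\deg_tQ$. So we may assume that $P$ is irreducible and involves $y$.

By resolution of singularities, we compute a smooth projective model $S$ of the surface $P=0$ on which $t$ and $x$ are morphisms to $\PP^1$. The form $dx-y\,dt$ defines a foliation $\cF$ on $S$. Recall that a singular point of $\cF$ is \emph{reduced} if the linear part of a local generating vector field has eigenvalues with $\lambda_1\ne0$ and $\lambda_2/\lambda_1\notin\mathbb Q_{>0}$.

\begin{fact}[{Seidenberg~\cite{seidenberg}; see \cite[Chapter 1]{brunella}}]
\label{seidenberg}
The process of repeatedly blowing up the nonreduced singular points of a foliation on a smooth projective surface terminates. Through a reduced singular point pass exactly two irreducible invariant formal curves, its \emph{separatrices}. They are smooth, and tangent to the two eigendirections.
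\end{fact}

We may thus assume that all singular points of $\cF$ are reduced. The Taylor coefficients of their separatrices are computed recursively, dividing at each stage by one of the nonzero numbers $j\lambda_1-\lambda_2$ or $j\lambda_2-\lambda_1$.

Next compute a nonzero $Q(t,x)$ such that the part of the surface $P=0$ where $Q\neq0$ is an open subset of $S$ on which $(t,x)$ is \'etale. Solutions with $Q(t,g)=0$ have height at most $\deg_tQ$. For any other solution, $(t,g,g')$ traces out an irreducible $\cF$-invariant curve $C\subset S$ with function field $\CC(t,g)$. Let $A,T\in H^2(S,\RR)$ be the pull-backs of the class of a point under $x$ and $t$, respectively. Then $T\cdot C=\deg_xG\ge1$ and $A\cdot C=\deg_tG$. So it remains to compute a number $N$ such that
\begin{equation}
\label{goal}
A\cdot C\le N\,(T\cdot C)\quad\text{for all irreducible invariant $C$ with $T\cdot C\geq1$.}
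\end{equation}

\subsection{Classes that localise at the singularities}
Let $T_\cF\to T_S$ be the tangent line bundle of $\cF$, and let $r:\Omega^1_S\to K_\cF$ be the dual map. Locally $r$ is evaluation on a vector field $v$ with isolated zeros. Put
$$J:=\ker\big(H^1(S,\Omega^1_S)\to H^1(S,K_\cF)\big)\subseteq H^{1,1}(S),$$
and let $J^\perp\subseteq H^{1,1}(S)$ be its orthogonal space for the complex bilinear intersection form.

\begin{lemma}
\label{span}
\begin{itemize}
\item[(a)] If $T\in J^\perp$, then $T\cdot C=0$ for every invariant curve $C$.
\item[(b)] If $T\notin J^\perp$, then $H^2(S,\RR)$ is spanned by $T$ together with the real and imaginary parts of the elements of $H^{2,0}(S)\oplus J$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f_i$ be reduced local equations for an invariant curve $C$. Up to a scalar, its class is represented by the cocycle $df_i/f_i-df_j/f_j$. By invariance $v(f_i)/f_i$ is regular, so $r$ takes this cocycle to a coboundary. Thus $[C]\in J$, which gives (a).

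By Serre duality, $J^\perp$ is the image of the map on $H^1$ induced by
$$r^*:K_S\otimes T_\cF\longrightarrow K_S\otimes T_S\cong\Omega^1_S,\qquad\sigma\otimes v\longmapsto\iota_v\sigma.$$
Since $\iota_v\iota_v\sigma=0$, we have $r\circ r^*=0$, and so $J^\perp\subseteq J$. In particular, every element of $J^\perp$ has self-intersection zero.

Now let $\xi\in H^2(S,\RR)$ be orthogonal to all the classes listed in (b). Then $\xi$ has type $(1,1)$ and lies in $J^\perp$. Hence $\xi^2=\xi\cdot T=T^2=0$. By the Hodge index theorem, the intersection form on real $(1,1)$-classes has signature $(1,h^{1,1}-1)$, and so has no totally isotropic plane. Therefore $\xi\in\RR T$. As $T\notin J^\perp$, this forces $\xi=0$.
\end{proof}

Fix a finite affine cover $(U_i)$ of $S$ over $F$, and an explicit smooth partition of unity $(\chi_i)$ subordinate to it. A \emph{datum} consists of a \v Cech cocycle $\beta_{ij}\in\Omega^1(U_i\cap U_j)$, together with $\alpha_i\in\Omega^2(U_i)$ and $\theta_i\in K_\cF(U_i)$, all algebraic, such that
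$$d\beta_{ij}=\alpha_j-\alpha_i\qquad\text{and}\qquad r(\beta_{ij})=\theta_j-\theta_i.$$
Put $\eta_j:=\sum_i\chi_i\beta_{ij}$, so that $\eta_j-\eta_i=\beta_{ij}$. The forms $\alpha_j-d\eta_j$ then glue to a closed smooth $2$-form $\omega$ on $S$.

The class of $\omega$ lies in $H^{2,0}\oplus H^{1,1}$, and its $(1,1)$-part is $\pm[\beta]$. Every class in $J$ is represented by some datum: the $\theta_i$ exist by the definition of $J$, and the $\alpha_i$ by degeneration of the Hodge--de Rham spectral sequence. We may also add any global $2$-form to the $\alpha_i$. So the classes $[\omega]$ fill out $H^{2,0}\oplus J$. The conditions on a datum are linear over $F$. Hence the classes of the data defined over $F$, which can be enumerated, span this space over $\CC$.

\begin{lemma}
\label{residue}
From a datum over $F$ one can compute $M\in\mathbb N$ such that $|[\omega]\cdot C|\le M$ for every irreducible invariant curve $C$.
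\end{lemma}

\begin{proof}
Let $\nu:\widetilde C\to S$ be the normalisation of $C$, and let $Z\subset\widetilde C$ be the preimage of the singular set of $\cF$. Away from $Z$, the vector field $v$ restricts to a nowhere vanishing tangent field on $\widetilde C$. So each $\theta_j$ induces a meromorphic $1$-form $\nu^*\theta_j$ on $\nu^{-1}(U_j)$, with poles only in $Z$. We have $\nu^*\theta_j-\nu^*\theta_i=\nu^*\beta_{ij}$.

The forms $\nu^*\theta_j-\nu^*\eta_j$ therefore glue to a smooth $1$-form on $\widetilde C\setminus Z$, whose differential is $\nu^*\omega$. By Stokes' theorem,
$$[\omega]\cdot C=-2\pi i\sum_{z\in Z}\res_z\nu^*\theta_{j(z)},$$
where $j(z)$ is any index with $\nu(z)\in U_{j(z)}$.

Each $z\in Z$ defines a branch of $C$. By Fact~\ref{seidenberg}, this branch is one of the finitely many separatrices of $\cF$, and distinct points give distinct separatrices. The residue depends only on the separatrix. Indeed, parametrise it by $\gamma(s)$, and write $v=w(s)\frac{d}{ds}$ along it; here $w\neq0$, as the zeros of $v$ are isolated. Then the residue is that of the formal Laurent differential
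$$\frac{\theta_j(v)(\gamma(s))}{w(s)}\,ds.$$
This is a computable element of $F$, whether or not the separatrix is algebraic or even convergent. Take for $M$ any integer exceeding $2\pi$ times the sum of the absolute values of these residues over all separatrices.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{heights}]
Compute the second Betti number $b=2h^0(\Omega^2_S)+h^1(\Omega^1_S)$ of $S$. Then run the following two searches in parallel.

The first looks for \v Cech cochains over $F$ showing that $2\pi iT$ lies in the image of $H^1(S,K_S\otimes T_\cF)$ under $r^*$. This class is defined over $F$, so the search succeeds exactly when $T\in J^\perp$. In that case \eqref{goal} is vacuous, by Lemma~\ref{span}(a).

The second enumerates the list consisting of $T$ and the classes $\operatorname{Re}[\omega]$ and $\operatorname{Im}[\omega]$, for all data over $F$. These classes are represented by explicit smooth closed forms, and so is $A$; for $A$ and $T$ we use pull-backs of the Fubini--Study form. Their intersection numbers are thus integrals of explicit smooth forms over the compact manifold $S(\CC)$, and can be computed to any prescribed precision. We run through all $b$-tuples $(e_1,\dots,e_b)$ from the list, and all precisions, until we can certify that $\det(e_i\cdot e_j)\neq0$. If $T\notin J^\perp$ then this search succeeds, by Lemma~\ref{span}(b).

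Suppose it does. Then $e_1,\dots,e_b$ is a basis of $H^2(S,\RR)$, and $A=\sum_j\lambda_je_j$ for some real $\lambda_j$. From approximations to the $e_i\cdot e_j$ and $A\cdot e_j$, Cramer's rule yields integers $\Lambda_j\ge|\lambda_j|$. Put $M_j:=1$ if $e_j=T$, and otherwise let $M_j$ be given by Lemma~\ref{residue}. If $C$ is irreducible and invariant with $T\cdot C\ge1$, then $|e_j\cdot C|\le M_j\,(T\cdot C)$ for every $j$. Hence \eqref{goal} holds with $N:=\sum_j\Lambda_jM_j$.
\end{proof}

For $d=1$, the following consequence is Eremenko's theorem~\cite{eremenko}.

\begin{corollary}
Given $P$ as in Theorem~\ref{heights} and $d\geq1$, one can compute a constructible set parametrising the minimal polynomials of all solutions of degree at most $d$ over $\CC(t)$. In particular, one can decide whether such a solution exists.
\end{corollary}

\begin{proof}
The minimal polynomial $G$ of such a solution has $\deg_xG\le d$ and $\deg_tG\le Nd$. Within these bounds, the solutions correspond to the irreducible $G$ that involve $x$ and divide $G_x^{\deg_yP}P(t,x,-G_t/G_x)$. This is a first order condition on the coefficients of $G$, and quantifier elimination is effective.
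\end{proof}

The partial differential height bound stated in \cite[\S6.3]{fm} also becomes effective.

\begin{corollary}
Let $t=(t_1,\dots,t_m)$, and let $P_1,\dots,P_m\in k[t,x,y]$ be nonzero, with $k$ as in Theorem~\ref{heights}. One can compute $N$ such that, whenever $g\in E(t)^{\alg}$ satisfies $P_i(t,g,\partial g/\partial t_i)=0$ for all $i$, its minimal polynomial $G\in E[t,x]$ has total degree in $t$ at most $N\deg_xG$.
\end{corollary}

\begin{proof}
Fix $i$, and regard the $t_j$ with $j\neq i$ as constants. By Gauss's lemma, $G$ remains irreducible over $E(t_j:j\ne i)$. So Theorem~\ref{heights}, applied to $P_i$ over $k(t_j:j\neq i)$, computes $N_i$ with $\deg_{t_i}G\le N_i\deg_xG$. Take $N:=\sum_iN_i$.
\end{proof}

\appendix

\bigskip
\section{The canonical base property}

\noindent
For completeness we check that the jet space argument of Pillay and Ziegler~\cite{pz} works for several derivations.

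\begin{proof}[Proof of Fact~\ref{cbp}]
After adjoining finitely many derivatives to $e$, we may assume that $F\langle e\rangle=F(e)$. Let $Z$ be the Zariski locus of $e$ over $F$, and let $(\mathcal O,\mathfrak m)$ be the local ring of $Z$ over $K$ at $e$. This is the localisation of $K\otimes_FF(e)$ at the kernel of the multiplication map to $K$. So $\Delta$ acts on $\mathcal O$ by commuting derivations that preserve $\mathfrak m$.

For $b'\equiv_{Fe}b$, let $\mathfrak p_{b'}\subseteq\mathcal O$ be the ideal of the Zariski locus of $e$ over $F\langle b'\rangle$. It is generated by the kernel of $F\langle b'\rangle\otimes_FF(e)\to K$, so it is a $\Delta$-ideal. It determines that locus, which is absolutely irreducible, and hence it determines $b'$. By Krull's intersection theorem and compactness, there is a single $j$ such that every $b'$ is determined by the image of $\mathfrak p_{b'}$ in $\mathcal O/\mathfrak m^j$.

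Now $\mathcal O/\mathfrak m^j$ is a finite-dimensional $K$-vector space with an integrable connection. As $K$ is differentially closed, this space and each of its $\Delta$-stable subspaces is spanned by horizontal vectors. Choose a horizontal basis $t$ with $t\ind_{Fe}b$. The image of $\mathfrak p_b$ is spanned by $\cC$-linear combinations of $t$. Hence $b\in\dcl(Fet\cC)$.
\end{proof}

\end{document}
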